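\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sharp estimate for the $p$-Laplacian]{A short proof of the sharp eigenvalue estimate for the $p$-Laplacian under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Valtorta's sharp lower bound for the first nonzero eigenvalue of the $p$-Laplacian, $1<p<\infty$, on a compact manifold with nonnegative Ricci curvature and empty or convex boundary. It consists in applying the second derivative test to the product $-u(x)u(y)$ of two values of an eigenfunction, divided by an explicit function of the distance. The equality case is studied with the same test.
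\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of diameter $d$, with $\Ric\geq0$ and with empty or convex boundary. Given $1<p<\infty$, write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and let $\lambda_p$ be the least $\lambda>0$ for which
\begin{equation}\label{eq_eig}
\Delta_pu=-\lambda|u|^{p-2}u\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M
\end{equation}
has a nonzero weak solution. Valtorta \cite{V} proved that
\[
\frac{\lambda_p}{p-1}\geq\frac{\pi_p^p}{d^p},\qquad\text{where}\quad
\pi_p=2\int_0^1\frac{ds}{(1-s^p)^{1/p}}=\frac{2\pi}{p\sin(\pi/p)} .
\]
The purpose of this note is to give an elementary proof of this result.

For $p=2$ the estimate is due to Zhong and Yang \cite{ZY}, who refined the gradient estimate of Li and Yau \cite{LY}. The difficulty with gradient estimates is that $\max u$ and $-\min u$ may differ. Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ} overcome it by finding, in a family of one dimensional models, one with the same range as $u$. This is also the route of \cite{V}. There it requires a $p$-Bochner formula, a gradient comparison, a study of the models and a volume estimate.

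A shorter argument for $p=2$ was found by Andrews and Clutterbuck \cite{AC}; it is related to the coupling method of Chen and Wang \cite{CW}. In its elliptic form, due to Ni \cite{Ni} and to Zhang and Wang \cite{ZW}, one maximizes the \emph{difference} $u(y)-u(x)$ divided by a function of the distance. For general $p$ this calls for the inequality
\[
s^{p-1}+t^{p-1}\leq2\Big(\frac{s+t}2\Big)^{p-1},\qquad s=-u(x)>0,\quad t=u(y)>0,
\]
which is false for $p>2$. Accordingly, Andrews \cite[Section 8]{A} and Li and Wang \cite[Section 2]{LW} use the difference only for $p\leq2$. For $p>2$, Li and Wang return to gradient comparison. They prove it by a two-point argument (see also \cite{AX}), assuming strict convexity of the boundary, and they still have to construct a model with the range of $u$ and estimate its length. Matching of ranges also appears in Seto's recent work on integral curvature bounds \cite{S}.

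Another route, valid for all $p$, is to cut the space into one dimensional pieces and prove a weighted Wirtinger inequality on each. See \cite{ENT,FNT} for convex Euclidean domains. On manifolds this relies on the needle decomposition given by optimal transport \cite{Kl,CM}.

Our observation is that the obstruction at $p=2$ disappears if the difference is replaced by the \emph{product}. Here is the argument for closed $M$. Write $\lambda=(p-1)\alpha^p$ and suppose that $\alpha d<\pi_p$. Choose $\omega>\alpha$ and $\delta>0$ with $\omega d/2+\delta<\pi_p/2$. Then
\[
\frac{-u(x)\,u(y)}{\sin_p^2\big(\frac\omega2\operatorname{dist}(x,y)+\delta\big)}
\]
has a positive maximum at some pair $(x,y)$. The functions $v=\log|u|$ and $\psi(s)=\log\sin_p(\omega s+\delta)$ solve
\[
\Delta_pv=-(p-1)(\alpha^p+|\nabla v|^p),\qquad \Delta_p\psi=-(p-1)(\omega^p+|\psi'|^p).
\]
At the maximum, the first variation of length gives $|\nabla v(x)|=|\nabla v(y)|=\psi'$, and the second variation gives $\Delta_pv(x)+\Delta_pv(y)\leq2\Delta_p\psi$. Hence $\omega\leq\alpha$, a contradiction.

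The values of $u$ do not occur in the equation for $v$, so the asymmetry of $u$ is irrelevant and the only model needed is $\sin_p$. The equation is never differentiated, and it is used only at points where $u$ is smooth. The variations of geodesics are those of \cite{AC,Ni,ZW}, and applying a multi-point maximum principle to the logarithm of a positive Dirichlet eigenfunction is a classical device \cite{Ko}. We have not found elsewhere the pairing of the logarithms of the positive and negative parts of $u$.

After recalling the function $\sin_p$ in Section \ref{sec_1d}, we carry out the above computation in Section \ref{sec_max}, allowing for a boundary. Section \ref{sec_comp} turns it into a pointwise bound, and in Section \ref{sec_sharp} we deduce the main theorem of \cite{V}.

\begin{theorem}[Valtorta]\label{th_main}
Let $1<p<\infty$, and let $M$ be a compact connected Riemannian manifold with $\Ric\geq0$, diameter $d$, and empty or convex boundary. Then
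\begin{equation}\label{eq_main}
\frac{\lambda_p}{p-1}\geq\frac{\pi_p^p}{d^p},
\end{equation}
and the constant is optimal. If equality holds, every eigenfunction $u$ for $\lambda_p$ satisfies $\max u=-\min u$. This condition does not imply equality.
\end{theorem}

Section \ref{sec_eq} is not needed for Theorem \ref{th_main}. In it we recover, for empty or smooth boundary, the further result of \cite{V} that only circles and segments give equality. For $p=2$ this is due to Hang and Wang \cite{HW}.

\subsection{Other lower bounds on Ricci}
We consider only $\Ric\geq0$. Sharp estimates for positive and negative lower bounds can be found in \cite{M} and \cite{NV} respectively, and in \cite{CM}.

\subsection{Notation and standard facts}
We denote by $n$ the dimension of $M$, by $\rho(x,y)$ its distance and by $\nu$ the outer unit normal. Convexity means that $\partial M$ is of class $C^2$ with second fundamental form $II\geq0$. We use two standard facts.

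\begin{itemize}
\item[(G1)] Any two points are joined by a minimizing geodesic in $M$, which avoids $\partial M$ if its endpoints do (cf.\ \cite{BGS}).\footnote{Near $\partial M$ the distance $\sigma$ to $\partial M$ is $C^2$, and $II\geq0$ and the Riccati equation give $\nabla^2\sigma\leq C\sigma$. So a geodesic coming from the interior cannot reach $\partial M$ tangentially. A shortest curve cannot reach $\partial M$ transversally before its endpoint, since it would have a corner. This settles the case of interior points, and the general case follows by taking limits.}
\item[(G2)] (First variation.) If $\gamma:[0,r]\to M$ is a unit speed minimizing geodesic from $x$ to $y\neq x$, and $c$ is a $C^1$ curve in $M$ with $c(0)=y$, then $\rho(x,c(t))\leq r+t\ps{\gamma'(r)}{c'(0)}+o(t)$ as $t\downarrow0$.
\end{itemize}

Throughout, $u\not\equiv0$ solves \eqref{eq_eig} with $\lambda=(p-1)\alpha^p$, $\alpha>0$. By \cite{T,Lie}, $u$ is $C^1$ up to the boundary, and the Neumann condition holds pointwise. By Schauder theory, $u$ is smooth near each interior point at which $u\neq0$ and $\nabla u\neq0$. Since $\int_M|u|^{p-2}u=0$, both $k_+=\max u$ and $k_-=-\min u$ are positive. We normalize the two parts of $u$ separately:
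\[
u_+=\frac{\max\{u,0\}}{k_+},\qquad u_-=\frac{\max\{-u,0\}}{k_-}.
\]

\section{One dimensional model}\label{sec_1d}

Let $\sin_p:[0,\pi_p/2]\to[0,1]$ be the inverse of $t\mapsto\int_0^t(1-s^p)^{-1/p}ds$, and let $\cos_p$ be its derivative, so that $\sin_p^p+\cos_p^p=1$. On $(0,\pi_p/2)$ both functions are smooth and positive, and differentiating this identity gives
\begin{equation}\label{eq_sin}
\cos_p^{p-2}\cos_p'=-\sin_p^{p-1}.
\end{equation}
Therefore, if $\omega>0$, the function $\psi(s)=\log\sin_p(\omega s+\delta)$ satisfies
\begin{equation}\label{eq_psi}
\psi'>0,\qquad \psi''=-(\psi')^2-\omega^p(\psi')^{2-p}
\end{equation}
wherever $0<\omega s+\delta<\pi_p/2$.

By \eqref{eq_sin}, the odd extension of $\sin_p(\pi_pt/d)$ solves \eqref{eq_eig} on the segment $[-d/2,d/2]$ with $\lambda=(p-1)(\pi_p/d)^p$. Two copies of it give a solution on the circle of length $2d$. So the constant in \eqref{eq_main} cannot be improved.

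\section{Two-point maximum principle}\label{sec_max}

For $\tau\in(-1,1)$ set
\[
a=\frac1{1+\tau},\qquad b=\frac1{1-\tau},\qquad
\alpha_\tau=\alpha\Big(\frac{a^{p-1}+b^{p-1}}2\Big)^{1/p}.
\]
The proof of \eqref{eq_main} uses only $\tau=0$, that is, $a=b=1$ and $\alpha_0=\alpha$. The other values of $\tau$ will be used in the equality case.

\begin{lemma}\label{lem_max}
Let $\omega>\alpha_\tau$, $\delta\in\R$ and $\theta=\frac\omega2\rho+\delta$. Let $\Omega$ be a relatively open subset of $M\times M$ such that $\theta>0$ on $\overline\Omega$ and $\theta<\pi_p/2$ on $\Omega$. If
\[
Q(x,y)=\frac{u_-(x)^a\,u_+(y)^b}{\sin_p^2\theta(x,y)}
\]
is positive somewhere in $\Omega$, then its maximum over $\overline\Omega$ is attained on $\overline\Omega\setminus\Omega$.
\end{lemma}

\begin{proof}
Suppose not. Put $v=\log|u|$ and let $\psi$ be as in \eqref{eq_psi}. Where $Q>0$ we have $x\ne y$ and
\[
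\log Q=a\,v(x)+b\,v(y)-2\psi\big(\rho(x,y)/2\big)+\text{const}.
\]
Equation \eqref{eq_eig} reads $\Delta_pv=-(p-1)(\alpha^p+|\nabla v|^p)$. At an interior point with $u\neq0$ and $\nabla u\neq0$, in an orthonormal frame whose last vector is parallel to $\nabla v$, this becomes
\begin{equation}\label{eq_v}
v_{nn}+\frac1{p-1}\sum_{i<n}v_{ii}=-|\nabla v|^2-\alpha^p|\nabla v|^{2-p}.
\end{equation}

\smallskip\noindent\textsc{Empty boundary.}
Let $(x,y)\in\Omega$ be a maximum point of $Q$. Let $\gamma:[0,r]\to M$ be a unit speed minimizing geodesic from $x$ to $y$, with a parallel orthonormal frame $e_1,\dots,e_n=\gamma'$. For a vector field $V$ along $\gamma$, let $L(\epsilon)$ be the length of $\gamma_\epsilon=\exp_\gamma(\epsilon V)$. Since $\psi$ is increasing, the function
\[
\epsilon\mapsto a\,v(\gamma_\epsilon(0))+b\,v(\gamma_\epsilon(r))-2\psi(L(\epsilon)/2)
\]
has a local maximum at $0$. We evaluate the derivatives of $\psi$ at $r/2$. As $L'(0)=\ps V{\gamma'}|_0^r$, the first derivative test gives
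\begin{equation}\label{eq_first}
a\nabla v(x)=-\psi'\,e_n(0),\qquad b\nabla v(y)=\psi'\,e_n(r).
\end{equation}
These vectors are nonzero, so $v$ is smooth near $x$ and $y$, and \eqref{eq_v} holds at both points.

We now apply the second derivative test. For $V=e_i$ with $i<n$ we have $L'(0)=0$, and $-L''(0)$ is the integral along $\gamma$ of the sectional curvature of $e_i\wedge e_n$. Summing over $i$,
\begin{equation}\label{eq_trans}
\sum_{i<n}\big(a\,v_{ii}(x)+b\,v_{ii}(y)\big)\leq-\psi'\int_0^r\Ric(\gamma',\gamma')\,dt\leq0 .
\end{equation}
For $V(t)=(2t/r-1)e_n$ we have $L(\epsilon)=r+2\epsilon$, so
\begin{equation}\label{eq_long}
a\,v_{nn}(x)+b\,v_{nn}(y)\leq2\psi''.
\end{equation}
Divide \eqref{eq_trans} by $p-1$ and add \eqref{eq_long}. By \eqref{eq_v}, \eqref{eq_first} and \eqref{eq_psi}, the result is
\begin{equation}\label{eq_final}
-\Big(\frac1a+\frac1b\Big)(\psi')^2-\alpha^p\big(a^{p-1}+b^{p-1}\big)(\psi')^{2-p}
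\leq-2(\psi')^2-2\omega^p(\psi')^{2-p}.
\end{equation}
Since $1/a+1/b=2$, this says $\omega^p\leq\alpha_\tau^p$, a contradiction.

\smallskip\noindent\textsc{Convex boundary.}
We push the maximum into the interior. Fix a smooth function $h$ on $M$ with $\partial_\nu h<0$ on $\partial M$. For small $\eta>0$, let $(x,y)$ maximize $Q\,e^{\eta h(x)+\eta h(y)}$ over $\overline\Omega$. Since the maximum of $Q$ is not attained on $\overline\Omega\setminus\Omega$, the pair $(x,y)$ lies in a compact subset of $\Omega\cap\{Q>0\}$ independent of $\eta$. In particular $r=\rho(x,y)$ and $\psi'$ stay between positive constants.

Let $\gamma$ and $e_i$ be as before. If $y\in\partial M$, then $\ps{\gamma'(r)}\nu\geq0$. Move $y$ in the direction $-\nu$. To first order $v$ does not change, $\rho$ does not increase by (G2), and $h$ strictly increases. This contradicts maximality. The same holds for $x$, so by (G1) the whole of $\gamma$ is interior, and it can be varied freely.

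Now \eqref{eq_first} holds up to $O(\eta)$. Hence there are orthonormal frames $X_i$ at $x$ and $Y_i$ at $y$, within $O(\eta)$ of $e_i(0)$ and $e_i(r)$, whose last vectors are parallel to $\nabla v\neq0$. In these frames \eqref{eq_v} holds exactly. Apply the second derivative test to the fields $V$ with $V''=0$ and end values $(X_i,Y_i)$ for $i<n$, and $(-X_n,Y_n)$. They are $O(\eta)$-close in $C^1$ to the fields used above, so $L'(0)$ and $L''(0)$ change by $O(\eta)$. The terms containing $h$ are also $O(\eta)$. Thus \eqref{eq_trans} and \eqref{eq_long} hold in the new frames up to $O(\eta)$, and so does \eqref{eq_final}. We get $\omega^p\leq\alpha_\tau^p+O(\eta)$, which is false for small $\eta$.
\end{proof}

\section{Product comparison}\label{sec_comp}

\begin{theorem}\label{th_comp}
If $\tau\in(-1,1)$ and $\alpha_\tau\rho(x,y)<\pi_p$, then
\begin{equation}\label{eq_comp}
u_-(x)^{\frac1{1+\tau}}\,u_+(y)^{\frac1{1-\tau}}\leq\sin_p^2\Big(\frac{\alpha_\tau\,\rho(x,y)}2\Big).
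\end{equation}
\end{theorem}

\begin{proof}
Take $\omega>\alpha_\tau$, $\delta>0$ and $\Omega=\{\theta<\pi_p/2\}$. On $\overline\Omega\setminus\Omega$ we have $\theta=\pi_p/2$, hence $Q\leq1$. By Lemma \ref{lem_max}, $Q\leq1$ on $\Omega$. Let $\omega\downarrow\alpha_\tau$ and $\delta\downarrow0$.
\end{proof}

\begin{cor}\label{cor_nodal}
If $u(z)=0$, then $|\nabla u(z)|\leq\alpha\sqrt{k_-k_+}$.
\end{cor}

\begin{proof}
We may assume $\nabla u(z)\neq0$. Since $\nabla u$ is tangent to $\partial M$, there is a unit speed $C^1$ curve $c:(-\epsilon,\epsilon)\to M$ with $c(0)=z$ and $c'(0)=\nabla u(z)/|\nabla u(z)|$. For $\tau=0$, $x=c(-t)$ and $y=c(t)$, inequality \eqref{eq_comp} gives $|\nabla u(z)|^2t^2\leq k_-k_+\alpha^2t^2+o(t^2)$ as $t\downarrow0$.
\end{proof}

\section{Sharp estimate}\label{sec_sharp}

\begin{proof}[Proof of Theorem \ref{th_main}]
\textsc{The inequality.}
Let $x_-$ be a minimum point and $x_+$ a maximum point of $u$. If $\alpha\rho(x_-,x_+)<\pi_p$, then for $\tau=0$ the left side of \eqref{eq_comp} equals $1$, while the right side is less than $1$. Hence
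\begin{equation}\label{eq_dist}
d\geq\rho(x_-,x_+)\geq\pi_p/\alpha .
\end{equation}
This is \eqref{eq_main}. Optimality was shown in Section \ref{sec_1d}.

\smallskip\noindent\textsc{Equality implies $k_-=k_+$.}
Suppose that equality holds, and scale the metric so that $\alpha=1$ and $d=\pi_p$. We claim that for each $r\in(0,d)$ there are $x,y\in M$ with
\begin{equation}\label{eq_pair}
\rho(x,y)=r,\qquad u_-(x)=u_+(y)=\sin_p(r/2).
\end{equation}
Apply Lemma \ref{lem_max} with $\tau=0$, $\Omega=\{\rho>r\}$ and $\delta=-(\omega-1)d$. Its hypotheses on $\theta$ hold when $\omega>1$ is close to $1$. By \eqref{eq_dist} the pair $(x_-,x_+)$ belongs to $\Omega$, and $Q(x_-,x_+)\geq1$. So $Q\geq1$ at some pair at distance $r$. Letting $\omega\downarrow1$, we obtain by compactness a pair $(x,y)$ at distance $r$ with $u_-(x)u_+(y)\geq\sin_p^2(r/2)$.

For this pair, \eqref{eq_comp} holds for all small $|\tau|$ and is an equality at $\tau=0$. So its two sides have the same logarithmic derivative at $\tau=0$. Since $\alpha_\tau$ is smooth and even in $\tau$, this gives $\log u_+(y)-\log u_-(x)=0$, which proves \eqref{eq_pair}.

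The pairs in \eqref{eq_pair} satisfy
\[
\frac{u(y)-u(x)}{\rho(x,y)}=(k_-+k_+)\frac{\sin_p(r/2)}r\longrightarrow\frac{k_-+k_+}2\qquad\text{as }r\downarrow0 .
\]
Along a subsequence, $x$ and $y$ converge to a point $z$ with $u(z)=0$. Since $u$ is $C^1$, Corollary \ref{cor_nodal} yields
\[
\frac{k_-+k_+}2\leq|\nabla u(z)|\leq\sqrt{k_-k_+},
\]
and therefore $k_-=k_+$.

\smallskip\noindent\textsc{The converse fails.}
Let $M$ be a round sphere with $n\geq2$. One of the sets $\{\pm u>0\}$ has at most half the volume, so by spherical symmetrization $\lambda_p$ is at least the first Dirichlet eigenvalue of a hemisphere (see \cite{M}). The odd reflection of the Dirichlet eigenfunction is therefore an eigenfunction for $\lambda_p$, and it has $k_-=k_+$. If equality held in \eqref{eq_main}, then by \eqref{eq_comp} a pair as in \eqref{eq_pair} would be a local maximum of $Q$ with $\tau=\delta=0$ and $\omega=\alpha$. But $\Ric>0$ makes the last inequality in \eqref{eq_trans} strict, so \eqref{eq_final} would give $\alpha^p<\alpha^p$.
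\end{proof}

\section{Characterization of equality}\label{sec_eq}

In this section $\partial M$ is empty or smooth, so that $u$ is smooth up to the boundary on $U=\{u\neq0,\ \nabla u\neq0\}$. As in \cite{HW,V}, we use the strong maximum principle to study $|\nabla u|^p+|u|^p$. The final count of normal directions is adapted from \cite[Section 8]{V}.

\begin{theorem}[Valtorta]
Equality holds in \eqref{eq_main} if and only if $M$ is a circle or a segment.
\end{theorem}

\begin{proof}
Circles and segments give equality by Section \ref{sec_1d} and \eqref{eq_main}. Conversely, assume equality. By Theorem \ref{th_main} we can normalize so that $\alpha=1$, $d=\pi_p$ and $k_\pm=1$. Put
\[
P=|\nabla u|^p+|u|^p,\qquad \kappa^p=\max_MP .
\]
By Corollary \ref{cor_nodal}, $P\leq1$ outside $U$. Fix a pair $(x,y)$ as in \eqref{eq_pair} and a unit speed minimizing geodesic $\gamma$ from $x$ to $y$. By \eqref{eq_comp} we have $\sin_p(r/2)\,u(\gamma(t))\leq\sin_p^2(t/2)$ on $[0,r]$, with equality at $t=r$. Hence $|\nabla u(y)|\geq\cos_p(r/2)$, so $y\in U$ and $P(y)\geq1$. The same holds for $x$. It follows that $\kappa\geq1$ and that $P$ attains its maximum in $U$.

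\smallskip\noindent\textsc{Claim.} \emph{If $z\in U$ and $P(z)=\kappa^p$, then $\kappa=1$ and the set $\{u=\operatorname{sign}u(z)\}$ contains a submanifold of dimension $n-1$.}

\smallskip
On $U$ we have $0<|u|<\kappa$, so $|u|=\kappa\sin_pf$ for a smooth function $f:U\to(0,\pi_p/2)$. The function $W=|\nabla f|^2-1$ is nonpositive and vanishes at $z$. By \eqref{eq_eig} and \eqref{eq_sin},
\[
\Delta_pf=(p-1)\Big(\frac{\sin_pf}{\cos_pf}\Big)^{p-1}\big(|\nabla f|^p-1\big).
\]
This has the form $\Delta f=-\frac{p-2}2|\nabla f|^{-2}\ps{\nabla W}{\nabla f}+c_0W$ with $c_0$ smooth on $U$. Substituting it in the usual Bochner formula for $f$ gives
\[
\Delta W+(p-2)\frac{\nabla^2W(\nabla f,\nabla f)}{|\nabla f|^2}+\ps B{\nabla W}+c_1W
=2|\nabla^2f|^2+2\Ric(\nabla f,\nabla f)\geq0,
\]
with $B$ and $c_1$ smooth on $U$. The operator on the left is elliptic since $p>1$. On $U\cap\partial M$ we have $\partial_\nu W=-2II(\nabla f,\nabla f)\leq0$. We apply the strong maximum principle and Hopf's lemma \cite[Section 3.2]{GT}; the sign of $c_1$ is irrelevant because $\max W=0$. They show that $W\equiv0$ on the component $U_0$ of $U$ containing $z$. Consequently $\nabla^2f\equiv0$ on $U_0$.

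Thus $\nabla f$ is a parallel unit field on $U_0$, tangent to $\partial M$. Its flow lines are geodesics along which $f$ grows at unit rate and $|\nabla u|=\kappa\cos_pf$. They therefore remain in $U_0$ until $f$ reaches $\pi_p/2$. At that time $|u|=\kappa$, so $\kappa=1$. Let $\Sigma$ be a small open piece of a level set $\{f=t_0\}$ in $U_0\setminus\partial M$. Since $\nabla f$ is parallel, $q\mapsto\exp_q(t\nabla f)$ is an isometric immersion of $\Sigma$ for $0\leq t<\pi_p/2-t_0$. By continuity the same is true for $t=\pi_p/2-t_0$, and then the image lies in $\{u=\operatorname{sign}u(z)\}$. This proves the claim.

\smallskip
Since $\kappa=1$, the claim applies to both $x$ and $y$. Let $S\subset\{u=1\}$ be a submanifold of dimension $n-1$, and fix $q\in S$. By \eqref{eq_dist}, each minimum point $x_-$ of $u$ is at distance exactly $d$ from every point of $S$. By (G2), a minimizing geodesic from $x_-$ to $q$ is normal to $S$. There are only two unit normals at $q$, so $u$ has at most two minimum points. But $\{u=-1\}$ contains a submanifold of dimension $n-1$. Hence $n=1$, and $M$ is a circle or a segment.
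\end{proof}

\end{document}
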